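\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\begin{document}
\begin{center}
\textbf{\large Log-Concavity in the Enumeration of\\ Higher Spin Alternating Sign Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Behrend and Knight showed that the number of $n\times n$ higher spin alternating sign matrices with line sum $r$ is $\sum_{k=n-1}^{d}c_k\binom{r+k}{d}$, where $d=(n-1)^2$ and the $c_k$ are nonnegative integers. We prove that, for all sufficiently large $n$, the entire sequence $c_{n-1},\ldots,c_d$ is positive and strictly log-concave, hence unimodal, and that it obeys a local limit theorem. We also show that, for all $n\ge2$ and all $r$, the number of matrices lies between $\nu_nr^d$ and $\nu_n(r+400\log^2n)^d$, where $\nu_n$ is the relative volume of the alternating sign matrix polytope. The log-concavity comes from a general theorem on alcoved polytopes. That theorem also proves the log-concavity form of the Neggers--Stanley conjecture for all sufficiently large naturally labeled posets with $d$ elements and height at most $d^{1/5}-1$.\\[3mm]
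{\footnotesize\emph{Keywords:} alternating sign matrix, alcoved polytope, Ehrhart polynomial, $h^*$-vector, log-concavity}
\end{abstract}

\section{Introduction}
Higher spin alternating sign matrices are a common generalization of alternating sign matrices and semimagic squares. The purpose of this paper is to determine the shape of the sequence of integers which governs their enumeration for a given size.

These matrices were introduced by Behrend and Knight~\cite{BK}. They identified those of size $n$ and line sum $r$ with the integer points of the $r$-th dilate of the alternating sign matrix polytope, a lattice polytope of dimension $d=(n-1)^2$ which was also found by Striker~\cite{Str}. Their enumeration theorem expresses the number of matrices as $\sum_kc_k\binom{r+k}{d}$, with nonnegative integers $c_k$. In reverse order, these integers form the $h^*$-vector of the polytope. Izanloo~\cite{Iza} later obtained a formula for this Ehrhart polynomial in terms of descents of linear extensions, and evaluated it for $n\le7$. Certain faces of the polytope are treated in~\cite{MMS}.

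For semimagic squares the corresponding sequence is symmetric. Its unimodality was conjectured by Stanley and proved by Athanasiadis~\cite{Ath05}. That proof and its extensions~\cite{APPS,BR} use the Gorenstein property, which fails for the alternating sign matrix polytope when $n\ge4$. General theory does give half of the unimodality inequalities, namely $c_{n-1}\le\ldots\le c_{\lfloor d/2\rfloor}$, by~\cite[Thm.~1.3]{Ath04}. However, Ferroni~\cite{Fer} has shown that even a regular unimodular flag triangulation does not force unimodality, and the theorem of Sinn and Sj\"oberg~\cite{SS} for alcoved polytopes requires an interior lattice point, which is absent here. As far as we know, unimodality of the $c_k$ has not previously been proved for infinitely many~$n$.

We prove that, once $n$ exceeds an absolute constant, the $c_k$ are strictly log-concave over their whole range, and that they have a Gaussian profile. We also bound the number of matrices, for all $n$ and $r$, in terms of the volume of the polytope. These results are collected in Theorem~\ref{main}. The constant is not computed, so log-concavity for every $n$ is not established.

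Most of the argument applies to a large class of alcoved polytopes, including the order polytopes of posets of small height. Neggers~\cite{Neg} conjectured that the descent polynomial of a naturally labeled poset has only real zeros. This was disproved by Stembridge~\cite{Ste}, but the weaker assertions of log-concavity and unimodality appear to remain open, unimodality being known for graded posets~\cite{RW}. We obtain log-concavity for all large posets of small height, graded or not.

Section~2 contains the definitions. Sections~3, 4 and~5 provide three estimates, concerning volumes, numbers of lattice points and descents. These are combined in Section~6 to give the theorem for alcoved polytopes, which is applied to higher spin alternating sign matrices in Section~7. Open questions are discussed in Section~8.

\emph{Notation.} \ We write $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Logarithms are natural, floors and ceilings of vectors are taken coordinatewise, and $\one[\,\cdot\,]$ is the indicator of a condition. All constants implied by $O(\cdot)$ are absolute.

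\section{Higher Spin Alternating Sign Matrices and Alcoved Polytopes}
In this section, we recall the enumeration theorem which is to be strengthened, and place it in the setting of alcoved polytopes.

Let $\ASM(n,r)$ be the set of $n\times n$ integer matrices whose rows and columns all have sum $r$, and in which every initial or final portion of a row or column has nonnegative sum. For $n\ge2$ and $d=(n-1)^2$, it is shown in~\cite[Thm.~2]{BK} that
\begin{equation}\label{ck}
|\ASM(n,r)|=\sum_{k=n-1}^{d}c_k\binom{r+k}{d}\quad\text{for each }r\in\N,
\end{equation}
where $c_k\in\N$ depends on $n$. We set $c_k=0$ for all other $k$, and write $\nu_n=\sum_kc_k/d!$ for the leading coefficient of~(\ref{ck}). The values computed in~\cite{BK} are listed in Table~\ref{tab}. Each row is strictly log-concave.

\begin{table}[h]\centering\small
\begin{tabular}{c|l}
$n$&$c_{n-1},\ldots,c_d$\\\hline
2&1\\
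3&1, 2, 1\\
4&3, 80, 415, 592, 253, 32, 1\\
5&70, 14468, 521651, 6002192, 28233565, 61083124, 64066830,\\
&32866092, 7998192, 854464, 34627, 412, 1
\end{tabular}
\caption{The coefficients in (\ref{ck}) for $n\le5$.\label{tab}}
\end{table}

Now let $U$ be a set of any size $d\ge1$. Let $0$ be a further symbol, and put $x_0=0$ for each $x\in\R^U$. Fix a finite list of \emph{constraints} $\alpha=(u,v,w)$, with $u\ne v$ in $U\cup\{0\}$ and $w\in\Z$, and define
\[
\rho_\alpha(x,r)=x_v-x_u+rw,\qquad
P(r,t)=\{x\in\R^U\mid\rho_\alpha(x,r)\ge t\text{ for all }\alpha\}.
\]
We call $\rho_\alpha$ the \emph{slack} of $\alpha$. We always assume that $P=P(1,0)$ is bounded and has positive volume $\nu$. It is then a lattice polytope, known as an \emph{alcoved polytope}~\cite{LP}. Note that $P(r,t)=rP(1,t/r)$ for $r>0$, and that
\begin{equation}\label{round}
x\in P(r,t)\ \Longrightarrow\ \lfloor x\rfloor,\lceil x\rceil\in P(r,t),\quad\text{for }r\in\N,\ t\in\Z.
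\end{equation}

For $r\in\N$, let $L(r)=|P(r,0)\cap\Z^U|$ and $L^\circ(r)=|P(r,1)\cap\Z^U|$. These count the lattice points of $rP$ and of its interior. By Ehrhart theory~\cite{BecRob},
\begin{equation}\label{ehr}
\sum_{r\ge0}L(r)z^r=\frac{\sum_{j=0}^dh_jz^j}{(1-z)^{d+1}},\qquad
\sum_{r\ge0}L^\circ(r)z^r=\frac{\sum_{j=0}^dh_jz^{d+1-j}}{(1-z)^{d+1}},
\end{equation}
where $(h_j)$ is the $h^*$-vector of $P$, $h_0=1$ and $\sum_jh_j=d!\,\nu$. The least $r$ with $L^\circ(r)>0$ is the \emph{codegree} $q$. Thus $h_{d+1-q}=L^\circ(q)$, and $h_j=0$ unless $0\le j\le d+1-q$.

To put $\ASM(n,r)$ in this form, we use the corner sums $x_{ij}=\sum_{i'\le i,\,j'\le j}A_{i'j'}$ of a matrix $A$, as in~\cite[Sec.~5]{BK}. Let $U=[n-1]^2$, and extend each $x\in\R^U$ to $\{0,\ldots,n\}^2$ by setting $x_{ij}=ij/n$ when $i$ or $j$ is $0$ or $n$. These boundary values are integers. Let $P_n$ be defined by the inequalities
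\begin{equation}\label{Pn}
0\le x_v-x_u\le1\quad\text{whenever }v-u\in\{(0,1),(1,0)\}\text{ and }\{u,v\}\cap U\ne\emptyset.
\end{equation}
Each of these is a constraint of the above type, since a boundary point can be replaced by the symbol $0$ and its value absorbed into $w$. Taking corner sums gives a bijection from $\ASM(n,r)$ to $rP_n\cap\Z^U$. Hence, for $P=P_n$,
\begin{equation}\label{dict}
L(r)=|\ASM(n,r)|,\qquad\nu=\nu_n,\qquad h_j=c_{d-j}.
\end{equation}

Interior lattice points of $rP_n$ correspond to matrices whose partial row and column sums are all positive. The first row of such a matrix has positive entries, so $r\ge n$, and the all-ones matrix shows that $q=n$. When $r=n\ge3$, the outer rows and columns consist of ones, and deleting them shows that $c_{n-1}=|\ASM(n-2,n-2)|$. Since $c_d=1$, the sequence is not symmetric for any $n\ge4$.

\section{Volumes of Parallel Polytopes}
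In this section, we compare numbers of lattice points with volumes, and show that little volume is lost when the facets of $P_n$ are moved inwards.

For $\kappa,\tau>0$ with $\kappa\tau<1$, we call $P$ \emph{$(\kappa,\tau)$-thick} if
\[
\vol P(1,\tau)\ge(1-\kappa\tau)^d\,\nu.
\]
Suppose that this holds. By the Brunn--Minkowski inequality, $(\vol P(1,t)/\nu)^{1/d}$ is a concave function of $t\le\tau$. It is therefore at least $1-\kappa t$ for $0\le t\le\tau$, and at most $1-\kappa t$ for $t\le0$. After rescaling,
\[
\vol P(r,1)\ge\nu(r-\kappa)^d\ \text{ for }r\ge1/\tau,\qquad
\vol P(r,-t)\le\nu(r+\kappa t)^d\ \text{ for }r,t\ge0.
\]
The case $r=0$ follows by letting $r\to0$, since $P(r,-t)$ contains a translate of $P(0,-t)$.

For $r\in\N$ and $t\in\Z$, consider the disjoint cubes $x+[0,1)^U$ with $x\in P(r,t)\cap\Z^U$. They cover $P(r,t)$, by~(\ref{round}), and they lie in $P(r,t-1)$. Consequently, for $r,t\in\N$,
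\begin{equation}\label{sand}
\begin{gathered}
\nu r^d\le L(r)\le\nu(r+\kappa)^d,\qquad|P(r,-t)\cap\Z^U|\le\nu\bigl(r+\kappa(t+1)\bigr)^d,\\
L^\circ(r)\le\nu r^d,\qquad L^\circ(r)\ge\nu(r-\kappa)^d\ \text{ if }r\ge1/\tau.
\end{gathered}
\end{equation}

If the codegree satisfies $q\le\kappa$, then $P$ is $(\kappa,\tau)$-thick for every $\tau<1/\kappa$. Indeed, $P$ contains a point $p$ at which all slacks are at least $1/q$, and $(1-q\tau)P+q\tau p\subset P(1,\tau)$. For $P_n$ this gives only $\kappa=n$, which is too large for our purposes. We now obtain a much smaller value.

\begin{theorem}\label{thick}
Let $n\ge2$, $\kappa=400\log^2n$ and $0<\tau\le1/(8n)$. Then $\vol P_n(1,\tau)\ge e^{-\kappa\tau d}\nu_n$. In particular, $P_n$ is $(\kappa,\tau)$-thick if also $\kappa\tau<1$.
\end{theorem}
\textit{Proof.} \ Define $x^+_{ij}=\min(i,j)$ and $x^-_{ij}=\max(0,i+j-n)$. Both points lie in $P_n$, every $x\in P_n$ satisfies $x^-\le x\le x^+$, and
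\[
x^+_{ij}-x^-_{ij}=\delta_{ij}:=\min(i,j,n-i,n-j).
\]
For $0\le\theta\le1$, define $p\in P_n$ by
\[
p_{ij}=\tfrac12\bigl(ij/n+\theta x^+_{ij}+(1-\theta)x^-_{ij}\bigr).
\]
Put $\lambda=4n\tau\le1/2$, and let $f:\R\to\R$ be given by $f(0)=0$ and $f'(y)=1-\lambda/(1+|y|)$. For $x\in P_n$, set $y=x-p$ and $\Phi(x)_u=p_u+f(y_u)$. The map $\Phi$ is injective and preserves the boundary values, and $|y_u|\le\delta_u$ for all $u$.

We claim that $\Phi(x)\in P_n(1,\tau)$. Any slack in~(\ref{Pn}) has the form $\rho(x)=x_v-x_u+\text{constant}$, for adjacent points $u$ and $v$ in one order or the other. Let $m=\max(\delta_u,\delta_v)\ge1$. This slack is at least $m/n$ at the point $(ij/n)$, so $\rho(p)\ge m/(2n)$. Also,
\[
\rho(\Phi(x))=\rho(p)+f(y_v)-f(y_u).
\]
If $y_v\ge y_u$, this is at least $1/(2n)\ge\tau$. Otherwise $0<y_u-y_v=\rho(p)-\rho(x)\le\rho(p)$, and $f'\le1-\lambda/(2m)$ between $y_v$ and $y_u$. Then $\rho(\Phi(x))\ge\rho(p)\lambda/(2m)\ge\tau$, which proves the claim.

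Thus, for each $\theta$, $\vol P_n(1,\tau)\ge\int_{P_n}\prod_{u\in U}f'(y_u)\,dx$. Choose $x\in P_n$ and $\theta$ independently and uniformly. Jensen's inequality, together with $\log(1-a)\ge-2a$ for $0\le a\le1/2$, gives
\[
\log\frac{\vol P_n(1,\tau)}{\nu_n}\ge-2\lambda\sum_{u\in U}\E\,\frac1{1+|y_u|}.
\]
For fixed $x$, the variable $y_u$ is uniform on an interval of length $\delta_u/2$. The expectation is therefore at most $(4/\delta_u)\log(1+\delta_u/4)\le(4/\delta_u)\log n$. Each value $k\le n/2$ is taken by $\delta_u$ at most $4(n-1)$ times, and $\sum_{k\le n/2}1/k\le\frac32\log n$. So the sum is at most $24(n-1)\log^2n$. Since $2\lambda\le16(n-1)\tau$, the result follows.\qed

\section{Log-Concavity of the Numbers of Lattice Points}
In this section, we show that $L$ and $L^\circ$ are log-concave, with a margin which is at least a fixed negative power of $dr$ whenever the sequence grows rapidly.

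Log-concavity of $L$ is known. See~\cite{Bre} for order polytopes, \cite{CPP} for a strict version in that case, and the recent work of Leake and Mohammadi Yekta~\cite{LM} for unimodular polytopes. It is the margin which will be needed here. The proof refines the entropy form, due to Gozlan, Roberto, Samson and Tetali~\cite{GRST}, of the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{KL}. The coupling below is the one in~\cite{GRST}, applied one coordinate at a time, as in~\cite{Slo}.

We write $H$ for Shannon entropy. We shall use Pinsker's inequality, that the total variation distance between two distributions with relative entropy $\delta$ is at most $\sqrt{\delta/2}$. For a function $G$ of $0<y<y'<1$, let
\[
I[G]=\iint_{0<y<y'<1}\frac{G(y,y')}{y'-y}\,dy\,dy'.
\]
If $\xi$ is uniform on $(0,1)$, and $\phi$ is a nondecreasing function taking finitely many values, then
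\begin{equation}\label{ent}
H(\phi(\xi))=I\bigl[\one[\phi(y)\ne\phi(y')]\bigr].
\end{equation}
Indeed, if the steps of $\phi$ are the intervals $(t_{j-1},t_j)$, with lengths $w_j$, then the right side is $\sum_j\int_{t_{j-1}}^{t_j}(\log(1-y)-\log(t_j-y))\,dy=-\sum_jw_j\log w_j$.

\begin{theorem}\label{margin}
Let $P\subset[-d,d]^U$ be an alcoved polytope, and let $a$ be $L$ or $L^\circ$. Suppose that $r\ge1$ and $a(r-1)>0$, and put $m=2d(r+1)+1$. Then
\[
\Delta:=\log\frac{a(r)^2}{a(r-1)a(r+1)}\ge0\qquad\text{and}\qquad
\log\frac{a(r+1)}{a(r-1)}\le\Delta+4dm\,\Delta^{1/4}.
\]
\end{theorem}
\textit{Proof.} \ Let $\Lambda_r$ be the set counted by $a(r)$, and identify $U$ with $[d]$. Adding a lattice point of $P$ shows that $\Lambda_r$ and $\Lambda_{r+1}$ are nonempty. Take independent uniform variables $\xi_1,\ldots,\xi_d$ in $(0,1)$. Let $X_i$ be the $\xi_i$-quantile of the $i$-th coordinate of a uniform point of $\Lambda_{r-1}$, conditioned on the earlier coordinates being $X_1,\ldots,X_{i-1}$. Define $Y_i$ in the same way, from $\Lambda_{r+1}$ and the same $\xi_i$. Then $X$ and $Y$ are uniform on $\Lambda_{r-1}$ and $\Lambda_{r+1}$. By~(\ref{round}), the points
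\[
Z^-=\lfloor(X+Y)/2\rfloor,\qquad Z^+=\lceil(X+Y)/2\rceil
\]
lie in $\Lambda_r$. All coordinates of these four points lie in a fixed set of $m$ consecutive integers.

Fix $i$, and condition on the first $i-1$ coordinates of $X$ and $Y$. Then $X_i$, $Y_i$ and $Z_i^\pm$ are nondecreasing functions of $\xi_i$. Let $A$ and $B$ be the increments of $X_i$ and $Y_i$ between $\xi_i=y$ and $\xi_i=y'$. Exactly $\min(2,A+B)$ of the two variables $Z_i^\pm$ change between these points. Put
\[
G_i=\min(2,A+B)-\one[A>0]-\one[B>0]\ge0,\qquad\Gamma=\sum_{i=1}^d\E\,I[G_i].
\]
Under the conditioning above, the expected entropies of $X_i$ and $Y_i$ sum over $i$ to $H(X)$ and $H(Y)$. Those of $Z_i^\pm$ sum to at most $H(Z^\pm)$, since additional conditioning cannot increase entropy. Hence~(\ref{ent}) gives $H(Z^-)+H(Z^+)\ge H(X)+H(Y)+\Gamma$. Equivalently,
\begin{equation}\label{def}
\Delta\ge\Gamma+\delta^-+\delta^+,
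\end{equation}
where $\delta^\pm=\log a(r)-H(Z^\pm)\ge0$ is the relative entropy of $Z^\pm$ with respect to the uniform distribution on $\Lambda_r$. This proves $\Delta\ge0$. By Pinsker's inequality, the distributions of $Z^-$ and $Z^+$ are within total variation distance $\sqrt\Delta$, so
\begin{equation}\label{odd}
\Pr(X_i+Y_i\text{ is odd})=\E Z_i^+-\E Z_i^-\le m\sqrt\Delta.
\end{equation}

Returning to the conditional setting, we have
\[
\one[B>0]-\one[A>0]\le G_i+\one[A+B=1].
\]
Let $\mathcal O$ be the set of $\xi_i$ for which $X_i+Y_i$ is odd. It is a union of at most $m$ intervals, and $A+B=1$ implies that exactly one of $y$ and $y'$ lies in $\mathcal O$. For an interval of length $w$ in $(0,1)$, the integral of $1/|y-y'|$ over $y$ in the interval and $y'$ in the rest of $(0,1)$ is at most $2w\log(e/w)\le4\sqrt w$. Therefore $I[\one[A+B=1]]\le4\sqrt{m\vol\mathcal O}$. Taking expectations, summing over $i$, and using~(\ref{ent}), Jensen's inequality and~(\ref{odd}), we obtain
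\[
H(Y)-H(X)\le\Gamma+4dm\,\Delta^{1/4}.
\]
Since $\Gamma\le\Delta$ by~(\ref{def}), the proof is complete.\qed

\section{Alcoves and Descents}
In this section, we interpret the $h^*$-vector as the distribution of a descent statistic, and show that this distribution is smooth under a wide range of exponential weightings.

The interpretation is an instance of the half-open decomposition of~\cite{KV}. Related formulae appear in~\cite{BJ,Iza}. An \emph{alcove} of $P$ consists of $b\in\Z^U$ and an ordering $u_1,\ldots,u_d$ of $U$ such that the simplex $\{b+f\mid0<f_{u_1}<\ldots<f_{u_d}<1\}$ lies in $P$. No slack vanishes anywhere on a simplex of this form, so the closures of the alcoves triangulate $P$. Call a constraint $(u,v,w)$ \emph{active} if $u,v\in U$ and $b_v-b_u+w=0$. If $b$ occurs in some alcove, then an ordering forms an alcove with $b$ exactly when $u$ precedes $v$ for each active constraint.

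Fix an interior point $y$ of $P$ such that no $y_u$, and no $y_u-y_v$ with $u\ne v$, is an integer. Give an alcove the distinct \emph{labels} $\lambda_0=0$, $\lambda_i=y_{u_i}-b_{u_i}$ for $i\in[d]$, and $\lambda_{d+1}=1$. A \emph{descent} is an index $0\le i\le d$ with $\lambda_i>\lambda_{i+1}$. Let $D$ be the number of descents.

Assign each pair $(r,x)$ counted by $L(r)$ to the alcove which contains $(x+\epsilon y)/(r+\epsilon)$ for all small $\epsilon>0$. Put $f_0=0$, $f_i=x_{u_i}-rb_{u_i}$ and $f_{d+1}=r$, and call $g_i=f_{i+1}-f_i$, for $0\le i\le d$, the \emph{gaps}. The pair belongs to a given alcove exactly when $g_i+\epsilon(\lambda_{i+1}-\lambda_i)>0$ for all $i$ and all small $\epsilon$. So the pairs in that alcove correspond to all vectors $g\in\N^{d+1}$ with $g_i\ge1$ at each descent, and $r=\sum_ig_i$. Using $(x-\epsilon y)/(r-\epsilon)$ instead, the pairs counted by $L^\circ$ are described in the same way, with $g_i\ge1$ at each nondescent. By~(\ref{ehr}), $h_j$ is the number of alcoves with $D=j$. For the unit cube, this gives the Eulerian numbers.

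For $s\in\R$, let $\Pr_s$ be the probability distribution on alcoves proportional to $e^{-sD}$. Put
\[
F(s)=\log\Bigl(\frac1{d!\,\nu}\sum_jh_je^{s((d+1)/2-j)}\Bigr),
\]
so that $F'(s)=(d+1)/2-\E_sD$ and $F''(s)=\Var_sD$. For $s\ne0$, this distribution can be produced as follows. Choose a pair $(r,x)$ with probability proportional to $e^{-|s|r}$, from those counted by $L$ if $s>0$ and by $L^\circ$ if $s<0$. Its alcove then has distribution $\Pr_s$. Given the alcove, the gaps are independent, and each has mean at most $1+1/|s|$.

We shall compare $F$ with $(d+1)\psi$, where
\[
\psi(s)=\log\frac{\sinh(s/2)}{s/2},\qquad\sigma(s)^2=(d+1)\psi''(s),\qquad Q(s)=F(s)-(d+1)\psi(s).
\]
The derivatives of $\psi$ at $s$ are the cumulants of the distribution on $[-\frac12,\frac12]$ with density proportional to $e^{sx}$. Hence each derivative of positive order is bounded, and $|\psi'''|\le\psi''$. Also $\psi''(s)=s^{-2}-(2\sinh(s/2))^{-2}$. It follows that
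\begin{equation}\label{psi}
1/\psi''(s)=O(1+s^2),\qquad\sigma(s')^2\le e^{|s-s'|}\sigma(s)^2,\qquad\sigma(0)^2=(d+1)/12.
\end{equation}
By~(\ref{ehr}), the total weight of the pairs $(r,x)$ above is
\begin{equation}\label{W}
W(s)=d!\,\nu\,|s|^{-d-1}e^{Q(s)}.
\end{equation}

For the rest of this section and the next, we assume that
\begin{equation}\label{hyp}
P\subset[-d,d]^U\quad\text{and}\quad P\text{ is }(d^{1/5},d^{-3/4})\text{-thick},
\end{equation}
and that $d$ exceeds a sufficiently large absolute constant. We write $\kappa=d^{1/5}$ and $S=d^{1/200}$.

For $s>0$, an integer $m\ge1$ and reals $r_0\ge\beta\ge0$, comparison of each term with an integral over a unit interval gives
\begin{equation}\label{int}
\begin{aligned}
\sum_{r\ge0}(r+\beta)^me^{-sr}&\le e^{(\beta+1)s}\,m!\,s^{-m-1},\\
\sum_{r\ge r_0}(r-\beta)^me^{-sr}&\ge e^{-(\beta+1)s}\int_{r_0-\beta}^\infty x^me^{-sx}\,dx.
\end{aligned}
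\end{equation}
For $0<s\le2S$, the range $x\le d^{3/4}$ contributes a proportion at most $(sd^{3/4})^{d+1}/(d+1)!\le\frac12$ of $\int_0^\infty x^de^{-sx}dx$. Inserting~(\ref{sand}) in $W(s)$, and using (\ref{W}) and~(\ref{int}), we therefore find that
\begin{equation}\label{Q}
|Q(s)|\le(\kappa+1)|s|+1\quad\text{for }|s|\le2S.
\end{equation}

\begin{theorem}\label{smooth}
Under (\ref{hyp}), for $d$ sufficiently large and $|s|\le2S$:
\begin{enumerate}
\item $\Var_sD\ge(1-O(d^{-0.23}))\,\sigma(s)^2$.
\item $|\E_se^{i\theta D}|\le2e^{-\sqrt d}+e^{-\sigma(s)^2\theta^2/10}$, \ for $|\theta|\le\pi$.
\end{enumerate}
\end{theorem}
\textit{Proof.} \ Let $\ell=\lfloor d^{1/4}\rfloor$ and $N=\lfloor d/(\ell+1)\rfloor$. For $k\in[N]$, the $k$-th \emph{segment} of an alcove consists of the $\ell$ elements $u_i$ with $(k-1)(\ell+1)<i<k(\ell+1)$. A segment is \emph{free} if no active constraint joins two of its elements. Any rearrangement of a free segment gives another alcove, with the same free segments. We shall study the descents arising from one free segment, then show that almost all segments are free, and finally combine these facts.

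\emph{One free segment.} Consider $\ell$ labels placed in an arbitrary order between a fixed left label $\lambda'$ and a fixed right label $\lambda''$. Let $B(z)$ enumerate the $\ell!$ orders by the number of descents among the $\ell+1$ adjacent pairs. Then
\[
\frac{B(z)}{(1-z)^{\ell+1}}=\sum_{g\ge0}M(g)z^g,
\]
where $M(g)$ counts the maps from the $\ell$ labels to $\{0,\ldots,g\}$ in which no label below $\lambda'$ is sent to $0$, and no label above $\lambda''$ is sent to $g$. This is seen by sorting the labels by their images, with ties in increasing order. Suppose that $k$ of the labels lie between $\lambda'$ and $\lambda''$. If $\lambda'<\lambda''$, then $M(g)=g^{\ell-k}(g+1)^k$. If $\lambda'>\lambda''$, then $M(0)=0$ and $M(g)=g^{\ell-k}(g-1)^k$ for $g\ge1$.

We recall the standard argument (see~\cite{Bre}) that $B$ has only real zeros. Up to a factor $z$, the series is obtained from $1/(1-z)$ by repeated operations $\Omega\mapsto z\Omega'$ and $\Omega\mapsto(z\Omega)'$. At each stage the numerator is of the same kind as $B$, so it has nonnegative coefficients. The derivative of $C(z)/(1-z)^m$ has numerator $(1-z)C'+mC$, of degree at most $\deg C$. If the zeros of $C$ are real and nonpositive, then by Rolle's theorem this numerator has at least $\deg C-1$ real zeros, and hence only real zeros. It follows, as in~\cite{Har}, that under the weighting $e^{-s\cdot\mathrm{descents}}$ the number of descents is a sum of at most $\ell+1$ independent $\{0,1\}$-valued variables.

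Its variance is $F_B''(s)$, where $F_B(s)=\log(e^{s(\ell+1)/2}B(e^{-s})/\ell!)$. Put $Q_B=F_B-(\ell+1)\psi$. We have $M(g)\le(g+1)^\ell$, and $M(g)\ge(g-1)^\ell$ for $g\ge1$. So~(\ref{int}) gives $|Q_B(s)|\le2|s|$ for $s\ge0$. The same holds for $s\le0$, since negating all labels replaces $F_B(s)$ by $F_B(-s)$. Furthermore, the $100$-th derivative of $Q_B$ is $O(\ell)$ on $\R$, because cumulants of independent variables add. Thus, for $|s|\le2S$, the Taylor polynomial of $Q_B$ of degree $99$ at $s$ is $O(S)$ within distance $\ell^{-1/100}$ of $s$. All norms on polynomials of degree at most $99$ are equivalent, so $Q_B''(s)=O(S\ell^{1/50})=O(S^2)$. By~(\ref{psi}), and since $S^4/\ell=O(d^{-0.23})$,
\begin{equation}\label{seg}
F_B''(s)=(1+O(d^{-0.23}))(\ell+1)\psi''(s).
\end{equation}

\emph{The number of free segments.} Let $K=\lceil\sqrt d\,\rceil$. We claim that
\begin{equation}\label{few}
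\Pr\nolimits_s(\text{at least $2K$ segments are not free})\le2e^{-K}.
\end{equation}
By continuity we may take $s\ne0$, and use the random pair $(r,x)$. Put $T=\lfloor2\ell(1+1/|s|)\rfloor$. Call $(r,x)$ \emph{bad} if there are $K$ constraints, involving $2K$ distinct elements of $U$, each of which has slack at most $T$ at $(r,x)$.

The slack of an active constraint joining two elements of a segment is at most the sum of the $\ell-1$ gaps inside that segment. Given the alcove, these sums are independent, and by Markov's inequality each is at most $T$ with probability at least $\frac12$. So if $2K$ segments are not free, the pair is bad with conditional probability at least $\frac12$. It suffices to show that bad pairs have probability at most $e^{-K}$.

Fix $r$. For each bad $x$, choose $K$ constraints $(u,v,w)$ as in the definition, and let $V$ be the set of their second entries $v$. Form $x'$ from $x$ by decreasing each $x_v$ with $v\in V$ by any integer from $T+1$ to $4T+3$. This gives $(3T+3)^K$ lattice points $x'$ of $P(r,-4T-3)$.

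The point $x'$ determines $V$, which is the set of $v$ for which some constraint $(u,v,w)$ has negative slack at $x'$. It therefore determines $x_u=x'_u$ for $u\notin V$. For $v\in V$, let $m_v$ be the maximum of $x_u-rw$ over the constraints $(u,v,w)$ with $u\notin V$. Then $m_v\le x_v\le m_v+T$, where the upper bound comes from the chosen constraint. Thus each $x'$ arises from at most $(T+1)^K$ bad points. By~(\ref{sand}), the number of bad points for this $r$ is at most
\[
3^{-K}\nu\bigl(r+4\kappa(T+1)\bigr)^d.
\]
Multiply by $e^{-|s|r}$, sum over $r$ using~(\ref{int}), and divide by $W(s)$ using~(\ref{W}) and~(\ref{Q}). Since $|s|(T+1)=O(\ell S)$, the probability of a bad pair is at most $3^{-K}\exp(O(\kappa\ell S))$. As $\kappa\ell S\le d^{0.455}$, this is at most $e^{-K}$, and~(\ref{few}) follows.

\emph{Combination.} Partition the alcoves into classes, where the members of a class differ by rearrangements within free segments. The segments are separated by fixed positions. Hence, conditional on a class, $D$ is a constant plus independent contributions from the free segments, and so a constant plus a sum of independent $\{0,1\}$-valued variables. If fewer than $2K$ segments are not free, then by~(\ref{seg}) the conditional variance $\mathcal V$ satisfies
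\[
\mathcal V\ge(N-2K)(1-O(d^{-0.23}))(\ell+1)\psi''(s)=(1-O(d^{-0.23}))\,\sigma(s)^2.
\]
The variance of $D$ is at least its expected conditional variance, so~(\ref{few}) gives~(i). A sum of independent $\{0,1\}$-valued variables with variance $\mathcal V$ has characteristic function of modulus at most $e^{-\mathcal V(1-\cos\theta)}$, which is at most $e^{-\mathcal V\theta^2/5}$ for $|\theta|\le\pi$. Since $\mathcal V\ge\sigma(s)^2/2$ in the classes just considered, (\ref{few}) also gives~(ii).\qed

\section{Alcoved Polytopes of Large Dimension}
In this section, we combine the preceding estimates to obtain log-concavity of the whole $h^*$-vector, and we apply the result to posets.

The central coefficients will be treated by exponential weighting and a local limit theorem, a method which was used for high convolution powers by Odlyzko and Richmond~\cite{OR}. The remaining coefficients will be treated using Theorem~\ref{margin}.

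\begin{theorem}\label{general}
There is an absolute constant $d_0$ such that the alcoved polytopes of dimension $d\ge d_0$ which satisfy~(\ref{hyp}) have the following properties, where $q$ is the codegree.
\begin{enumerate}
\item $h_j>0$ and $h_j^2>h_{j-1}h_{j+1}$, \ for each $0\le j\le d+1-q$.
\item $h_j=d!\,\nu\sqrt{6/(\pi d)}\,\bigl(e^{-6(j-d/2)^2/d}+o(1)\bigr)$ as $d\to\infty$, uniformly in $j$ and $P$.
\end{enumerate}
\end{theorem}
\textit{Proof.} \ We first show that $Q'$ is small. Let $|s|\le S+1$ and $\sigma=\sigma(s)$. By~(\ref{psi}), $1/\sigma=O(d^{-0.495})$, so $\eta=d^{0.22}/\sigma$ is at most~$1$. By Theorem~\ref{smooth}(i) and~(\ref{psi}), $Q''\ge-O(d^{-0.23}\sigma^2)$ on $[s-\eta,s+\eta]$. Therefore
\[
Q(s\pm\eta)\ge Q(s)\pm\eta\,Q'(s)-O(d^{0.21}).
\]
Since $Q=O(d^{0.205})$ on this interval by~(\ref{Q}), using both signs gives
\begin{equation}\label{Qp}
Q'(s)=O(d^{-0.01}\sigma(s))\quad\text{for }|s|\le S+1.
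\end{equation}
In particular, the mean $\mu(s)=\E_sD$ satisfies
\begin{equation}\label{mean}
\mu(s)=(d+1)\bigl(\tfrac12-\psi'(s)\bigr)+o(\sigma(s)).
\end{equation}

\emph{The central coefficients.} Consider any sequence of polytopes satisfying~(\ref{hyp}) with $d\to\infty$, and any accompanying values $|s|\le S$. Limits which hold along all such sequences are uniform. Write $\mu=\mu(s)$ and $\sigma=\sigma(s)$. For fixed real $\omega$,
\[
\log\E_se^{\omega(\mu-D)/\sigma}=F(s+\omega/\sigma)-F(s)-F'(s)\,\omega/\sigma\longrightarrow\omega^2/2.
\]
Indeed, the contribution of $(d+1)\psi$ tends to $\omega^2/2$ by~(\ref{psi}), and that of $Q$ tends to $0$ by~(\ref{psi}) and~(\ref{Qp}). Convergence of moment generating functions implies convergence in distribution, so $\varphi(\omega)=\E_se^{i\omega(D-\mu)/\sigma}$ tends pointwise to $e^{-\omega^2/2}$. By Theorem~\ref{smooth}(ii), $|\varphi(\omega)|\le2e^{-\sqrt d}+e^{-\omega^2/10}$ for $|\omega|\le\pi\sigma$. Since $\sigma=O(\sqrt d)$, it follows that
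\begin{equation}\label{L1}
\int_{-\pi\sigma}^{\pi\sigma}(1+\omega^2)\,\bigl|\varphi(\omega)-e^{-\omega^2/2}\bigr|\,d\omega\longrightarrow0.
\end{equation}
Let $p_j=\Pr_s(D=j)$. Fourier inversion and~(\ref{L1}) give, uniformly in $j$,
\begin{equation}\label{llt}
\sigma p_j=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-i\omega(j-\mu)/\sigma}\varphi(\omega)\,d\omega
=\frac{e^{-(j-\mu)^2/(2\sigma^2)}}{\sqrt{2\pi}}+o(1).
\end{equation}
Taking $s=0$, and using~(\ref{psi}) and~(\ref{mean}), proves~(ii).

If $\mu(s)$ is an integer $j$, then $p_j>0$ for large $d$ by~(\ref{llt}), and~(\ref{L1}) also gives
\[
\sigma^3(p_{j-1}-2p_j+p_{j+1})=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}2\sigma^2\bigl(\cos(\omega/\sigma)-1\bigr)\varphi(\omega)\,d\omega\longrightarrow-\frac1{\sqrt{2\pi}}.
\]
For large $d$, therefore, $p_{j-1}p_{j+1}\le\frac14(p_{j-1}+p_{j+1})^2<p_j^2$. As $p_j$ is proportional to $h_je^{-sj}$, this is the inequality in~(i). Now $\psi'$ is odd, $\psi'(S)\ge\frac12-1/S$ and $\sigma(\pm S)\le\sqrt{d+1}/S$. So~(\ref{mean}) gives $\mu(S)\le2d/S$ and $\mu(-S)\ge d+1-2d/S$. By continuity of $\mu$, we have proved~(i) for all integers $j$ with
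\begin{equation}\label{range}
2d/S\le j\le d+1-2d/S.
\end{equation}

\emph{The remaining coefficients.} Let $a$ be $L$ or $L^\circ$, and correspondingly let $r_0$ be $0$ or $q$, and $\tilde h_j$ be $h_j$ or $h_{d+1-j}$. By~(\ref{ehr}),
\begin{equation}\label{alt}
\tilde h_j=\sum_{i=0}^j(-1)^i\binom{d+1}ia(j-i).
\end{equation}
Let $R=\lceil3d/S\rceil$. By~(\ref{sand}), $a(R)>0$ and
\[
\frac{a(4R)}{a(R)}\ge\Bigl(\frac{4R-\kappa}{R+\kappa}\Bigr)^d\ge3^d.
\]
By Theorem~\ref{margin}, the ratios $a(r)/a(r-1)$ are nonincreasing for $r>r_0$. Hence
\begin{equation}\label{growth}
a(r)/a(r-1)\ge3^{d/(3R)}\ge e^{S/10}\quad\text{for }r_0<r\le R.
\end{equation}
The first term of~(\ref{alt}) therefore dominates, and
\begin{equation}\label{close}
\tilde h_j=a(j)\bigl(1+O(d\,e^{-S/10})\bigr)\quad\text{for }r_0\le j\le R.
\end{equation}
For $r_0<j<R$, apply Theorem~\ref{margin} with $r=j$. We have $m\le d^2$, and~(\ref{growth}) gives $1\le\Delta+4d^3\Delta^{1/4}$, so $\Delta\ge(8d^3)^{-4}$. This margin exceeds the error in~(\ref{close}) for large $d$. Thus $\tilde h_j>0$ and $\tilde h_j^2>\tilde h_{j-1}\tilde h_{j+1}$. The same holds for $j=r_0$, since $\tilde h_{r_0-1}=0$. These two ranges, together with~(\ref{range}), cover all $0\le j\le d+1-q$.\qed

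By the remark preceding Theorem~\ref{thick}, Theorem~\ref{general} applies to every alcoved polytope in $[-d,d]^U$ with $d\ge d_0$ and codegree at most $d^{1/5}$. In particular, consider a poset on $U$ whose longest chain has $k$ elements. Its order polytope, given by $0\le x_u\le1$ and by $x_u\le x_v$ for $u<v$, has codegree $k+1$. For this polytope, $h_j$ is the number of linear extensions with $j$ descents under a natural labeling~\cite{Sta}. Hence, \emph{if $d\ge d_0$ and $k+1\le d^{1/5}$, the descent polynomial of the poset is strictly log-concave and unimodal.}

\section{Enumeration of Higher Spin Alternating Sign Matrices of Large Size}
In this section, we return to the coefficients in~(\ref{ck}), and obtain the main result of the paper.

\begin{theorem}\label{main}
For $n\ge2$, let $d=(n-1)^2$, and let $c_k$ and $\nu_n$ be as in~(\ref{ck}). There is an absolute constant $n_0$ such that:
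\begin{enumerate}
\item $\nu_n\,r^d\le|\ASM(n,r)|\le\nu_n\,(r+400\log^2n)^d$, \ for all $n\ge2$ and $r\in\N$.
\item $|\ASM(n,r)|^2>|\ASM(n,r-1)|\,|\ASM(n,r+1)|$, \ for all $n\ge2$ and $r\ge1$.
\item For all $n\ge n_0$ and all $n-1\le k\le d$,
\[
c_k>0\qquad\text{and}\qquad c_k^2>c_{k-1}c_{k+1}.
\]
In particular, the sequence $c_{n-1},\ldots,c_d$ is unimodal for all $n\ge n_0$.
\item $c_k=d!\,\nu_n\sqrt{6/(\pi d)}\,\bigl(e^{-6(k-d/2)^2/d}+o(1)\bigr)$ as $n\to\infty$, uniformly in $k$.
\end{enumerate}
\end{theorem}
\textit{Proof.} \ We use~(\ref{dict}) throughout. Property~(i) follows from~(\ref{sand}) and Theorem~\ref{thick}, with any sufficiently small $\tau$.

Next, $P_n\subset[0,n-1]^U\subset[-d,d]^U$, so Theorem~\ref{margin} applies. By~(\ref{ck}) and $c_d=1$, $|\ASM(n,r)|$ is strictly increasing in $r$. The second inequality of Theorem~\ref{margin} then excludes $\Delta=0$, which proves~(ii).

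Finally, for large $n$ we have $400\log^2n\le d^{1/5}$ and $d^{-3/4}\le1/(8n)$. Theorem~\ref{thick} then shows that $P_n$ satisfies~(\ref{hyp}). Since $q=n$, properties~(iii) and~(iv) follow from Theorem~\ref{general}.\qed

It follows from~(i) that $|\ASM(n,r)|\sim\nu_nr^d$ whenever $r/(n\log n)^2\to\infty$. Comparing the coefficients of $r^{d-1}$ in~(i) also gives, for every $n\ge2$,
\begin{equation}\label{shift}
0\le\frac{\sum_kk\,c_k}{\sum_kc_k}-\frac{d-1}2\le400\log^2n.
\end{equation}
Thus, although the sequence $c_k$ is supported on an interval whose midpoint is about $(d+n)/2$, its mean is within $O(\log^2n)$ of $d/2$.

\section{Discussion}
We end with some questions which are not settled here.

The most natural is whether Theorem~\ref{main}(iii) holds for every $n$. Table~\ref{tab} confirms it for $n\le5$. We have not computed $n_0$, and the value produced by our estimates would be far too large for the intermediate cases to be checked directly.

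A stronger possibility is that $\sum_kc_kz^k$ has only real zeros. In Section~5, this polynomial was written, up to reversal, as a sum of polynomials with only real zeros. However, our estimates do not control the cancellation among these summands on the negative real axis.

In Theorem~\ref{general}, the exponent $1/5$ was chosen for convenience, and it would be interesting to know how far it can be increased. Removing the thickness condition altogether would prove log-concavity for all naturally labeled posets, since placing a long chain below a poset does not change its descent polynomial.

Finally, the middle expression in~(\ref{shift}) is approximately $1$, $1.5$, $1.81$ and $2.07$ for $n=2$, $3$, $4$ and $5$. We do not know its true order of growth.

\end{document}
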